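\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\un}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\def\begproof{\noindent {\bf Proof. }}
\def\finproof{\hfill\rule{4pt}{5pt}\bigskip}

\begin{document}

\begin{center}
{\Large\sc Critical bounds and global solutions for generic systems of reaction-diffusion with arbitrary growth in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We study reaction--diffusion systems which conserve mass and dissipate entropy, with polynomial reaction terms of arbitrary degree, arbitrary diffusion coefficients and large data, in any dimension. For an open dense set of such reaction terms, we prove an a priori bound which is invariant under the scaling of the system, and we construct global weak solutions with locally integrable reaction terms. In this generality only renormalized solutions were available. The results extend to a class of mixtures of two chemical elements. If the terms of top degree are in addition triangular, the solutions are globally classical, whatever the terms of lower degree. The proof shows that the entropy confines large concentrations near a cone, on which the conservation laws obey a one-sided Calder\'on--Zygmund estimate.
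\end{abstract}

\medskip
\noindent {\bf Key words.} Reaction-diffusion systems. Entropy dissipation. Critical estimates. Weak solutions. Global regularity.

\medskip
\noindent {\bf AMS Subject classification.} 35K57, 35B45, 35D30, 80A30.

\section{Introduction}

This paper concerns the global behavior of reaction-diffusion systems whose reaction terms grow faster than quadratically. For reactions of high order, the mass and the entropy are supercritical, and the bounds usually drawn from them do not even make the reaction terms integrable. We show that, for generic reaction terms, the same two principles control the solution exactly at the critical scaling.

The systems under study are
\begin{equation}\label{system}
\left\{\begin{array}{l}
\dt a-D\Delta a=Q(a),\qquad t>0,\ x\in\R^N,\\[0.2cm]
a(0,\cdot)=a^0\in L^\infty(\R^N;\R^P_+),
\end{array}\right.
\end{equation}
with $N\geq1$, $D=\mathrm{diag}(D_1,\dots,D_P)$, $\dl=\min D_i>0$ and $\du=\max D_i$. No decay of $a^0$ is required, so the periodic problem is included. We write $\rho=\sum_ia_i$. The map $Q$ is locally Lipschitz on $\R^P_+$ and, for some $\nu>2$, $\Lambda>0$ and $a^*\in(0,\infty)^P$,
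\begin{align}
&Q_i(a)\geq0\quad\hbox{if }a_i=0,\label{H_pos}\\
&|Q(a)|\leq\Lambda(1+\rho^\nu),\label{H_growth}\\
&\mathfrak D(a):=-\sum_{i=1}^PQ_i(a)\ln\frac{a_i}{a_i^*}\geq0,\qquad a\in(0,\infty)^P.\label{H_entropy}
\end{align}
There is then a unique bounded classical solution on a maximal interval $[0,T_0)$. It is nonnegative, and it becomes unbounded if $T_0<\infty$.

In chemistry, each species has a composition vector $v_i$, and the atoms are conserved:
\begin{equation}\label{H_mass}
\sum_{i=1}^Pv_i\,Q_i(a)=0.
\end{equation}
We treat two families of examples.
\begin{itemize}
\item[(A)] All the $v_i$ equal $1$. This is the conservation of mass assumed by Caputo and Vasseur \cite{CV}.
\item[(B)] There are at most two chemical elements, so that $v_i\in\mathbb N^2\setminus\{0\}$, and there are no ties in the following sense. Let $K$ be the convex hull of $0,v_1,\dots,v_P$. If $tv_i\notin K$ for all $t>1$, then $v_i$ is a vertex of $K$, and no other species has the composition $v_i$.
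\end{itemize}
With one element, (B) says that the heaviest species is unique. The mixture $\mathrm{H,O,H_2,O_2,OH,H_2O,HO_2}$ also verifies (B).

Let $\mathcal C_\nu$ be the set of polynomial maps of degree at most $\nu$ verifying (\ref{H_pos}), (\ref{H_entropy}) and (\ref{H_mass}). It is a finite dimensional convex cone. It contains every mass action network of order at most $\nu$ which conserves the atoms and is in detailed or complex balance at $a^*$. Its relative interior is open, dense and of full measure in $\mathcal C_\nu$. We set
$$\beta=\frac{2}{\nu-1}.$$
Our main result reads as follows.

\begin{theo}\label{Theo_generic}
Let $\nu\geq\nu_0$ be an integer, where $\nu_0=3$ in case (A), and $\nu_0\geq3$ depends only on the $v_i$ in case (B). Let $Q$ belong to the relative interior of $\mathcal C_\nu$. Then the following holds for any $N$, any $D$, and any $a^0\in L^\infty(\R^N;\R^P_+)$.
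\begin{itemize}
\item[(i)] For every $T>0$ there is a constant $C$, depending only on $T$, $N$, $D$, $Q$ and $\|a^0\|_{L^\infty}$, such that the classical solution verifies
\begin{equation}\label{critical}
\int_{B(x,r)}\rho(t,y)\,dy+\int_{(t-r^2)_+}^t\int_{B(x,r)}\rho^\nu\,dy\,ds\leq C\,r^{N-\beta}
\end{equation}
for all $0<t<\min(T,T_0)$, $x\in\R^N$ and $0<r\leq1$.
\item[(ii)] There is a global weak solution: a nonnegative $a\in L^\nu_{\rm loc}([0,\infty)\times\R^N)$ such that, for all $i$ and all $\psi\in C_c^\infty([0,\infty)\times\R^N)$,
\begin{equation}\label{weak}
\iint\big[a_i(\dt\psi+D_i\Delta\psi)+Q_i(a)\psi\big]\,dx\,dt+\int a_i^0\,\psi(0,\cdot)\,dx=0.
\end{equation}
It coincides with the classical solution on $[0,T_0)$. For every $T$, it verifies (\ref{critical}) for almost every $t<T$.
\end{itemize}
\end{theo}

The terms of degree $\nu$ in (\ref{system}) are preserved by the scaling
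$$a^\eps(t,x)=\eps^\beta a(\eps^2t,\eps x),$$
and so is (\ref{critical}). Hence any singularity is of Type I in the sense of Morrey norms. For the three dimensional Navier-Stokes equation, the corresponding bound does not come from the energy and is usually taken as a hypothesis. Moreover, any gain in the power of $r$ in (\ref{critical}) would imply $T_0=\infty$ (see Section \ref{sec:global}).

\vskip0.2cm
Let us compare with earlier work. Caputo and Vasseur \cite{CV} proved global regularity for $\nu<2$, by controlling $\rho$ in a weak norm with the homogeneity of $L^\infty(W^{-2,\infty})$. This amounts to a mass at most $Cr^{N-2}$ in balls of radius $r$, which is critical for $\nu=2$. The quadratic case, and growth slightly above it, were settled in \cite{Ka,CGV,So,FMT}. Cubic growth is allowed when $N=1$ \cite{STY}. Without the entropy, superquadratic systems can blow up \cite{PS1,PS2}. With it, global regularity is recorded as open in \cite{AKT}. Theorem \ref{Theo_generic} provides the analogue of the weak norm of \cite{CV} at the critical scaling of each large degree.

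For general reaction terms and diffusion coefficients, weak solutions in any dimension come from the $L^2$ duality estimate and its improvement. They are therefore limited to $\nu\leq2+\eps$ \cite{DFPV,CDF,Pi}. For arbitrary growth, Fischer \cite{Fi} constructed renormalized solutions, whose reaction terms are not known to be integrable. Another notion of generalized solution is developed in \cite{LW}. To our knowledge, Theorem \ref{Theo_generic} gives the first weak solutions for an open dense set of these systems in arbitrary degree.

\vskip0.2cm
The proof uses the size of $\mathfrak D$, and not only its sign. Where the concentrations are large, the reactions are fast, and they drive the mixture toward a cone $\Gamma$. In case (A) this is the ray of equilibria. In case (B) it consists of the mixtures which pack given atoms into the fewest molecules, as Le Chatelier's principle predicts. Away from $\Gamma$, the dissipation controls $\rho^\nu$. On $\Gamma$, the conservation laws become scalar equations, each of which is a heat equation where its unknown is positive. To state this, we set, for $d\in[\dl,\du]$ and $s\in\R$,
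$$I_d(s)=\big[\,ds_+-\du s_-,\ ds_+-\dl s_-\,\big],\qquad s_\pm=\max(\pm s,0).$$

\begin{defi}\label{nondeg}
The reaction term $Q$ is nondegenerate if there is a closed cone $\Gamma\subset\R^P_+$, containing $0$, with the two following properties.
\begin{itemize}
\item[(N1)] For each $\eta>0$ there are $c_\eta,R_\eta>0$ such that
$$\mathfrak D(a)\geq c_\eta\,\rho^\nu\ln\rho\qquad\hbox{if }\ \rho\geq R_\eta\ \hbox{ and }\ \dist(a,\Gamma)\geq\eta\rho.$$
The factor $\ln\rho$ may be omitted when $\sum_iQ_i\equiv0$.
\item[(N2)] There are vectors $\ell_1,\dots,\ell_J$ with $\ell_k\cdot Q\equiv0$, numbers $d_k\in[\dl,\du]$, and a constant $C$ such that, for $a\in\Gamma$ and $u_k=(\ell_k\cdot a)_+$,
$$\rho\leq C\sum_{k=1}^Ju_k,\qquad \dist\big(\ell_k\cdot Da,\ I_{d_k}(\ell_k\cdot a)\big)\leq C\sum_{j<k}u_j\quad(1\leq k\leq J).$$
\end{itemize}
\end{defi}

Theorem \ref{Theo_generic} is deduced from the next result, in which $Q$ need not be a polynomial.

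\begin{theo}\label{Theo_structure}
Let $\nu>2$. If $Q$ verifies (\ref{H_pos}), (\ref{H_growth}), (\ref{H_entropy}) and is nondegenerate, then (i) and (ii) hold.
\end{theo}

Once (\ref{critical}) is known, all the terms of degree less than $\nu$ are subcritical. This leads to global regularity under a condition on the top degree alone.

\begin{theo}\label{Theo_smooth}
Under the hypotheses of Theorem \ref{Theo_structure}, assume that there are $\sigma<\nu$ and numbers $A_{ij}\geq0$, with $A_{ii}>0$, such that
\begin{equation}\label{triang}
\sum_{j\leq i}A_{ij}Q_j(a)\leq C(1+\rho^\sigma),\qquad1\leq i\leq P.
\end{equation}
Then $T_0=\infty$. In case (B), for each $\nu\geq\nu_0$ there is a reversible mass action term $Q^0\in\mathcal C_\nu$ such that this applies to $Q+\eps Q^0$, for every $Q\in\mathcal C_{\nu-1}$ and every $\eps>0$.
\end{theo}

Condition (\ref{triang}) is the intermediate sum condition of Morgan \cite{Mo}, which grew out of \cite{HMP}. Earlier results for arbitrary diffusion coefficients restrict $\sigma$ in terms of the dimension, and reach $\sigma=2$ in low dimensions \cite{MT,STY,BDD1}. Here $\sigma$ and $N$ are unrelated.

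\vskip0.2cm
These results fall short of the full regularity problem. We do not decide whether Type I singularities occur when (\ref{triang}) fails, nor whether the weak solutions are unique. A network with few reactions may lie on the boundary of $\mathcal C_\nu$ and be degenerate. General mixtures of three or more elements are not covered.

Section \ref{sec:entropy} draws the consequences of the entropy dissipation. Section \ref{sec:CZ} proves the one-sided estimate, and Section \ref{sec:scaling} combines the two. Theorems \ref{Theo_structure} and \ref{Theo_smooth} are completed in Section \ref{sec:global}. Cases (A) and (B) are treated in Section \ref{sec:generic}.

\section{Entropy dissipation}\label{sec:entropy}

The weak solutions will be limits of solutions to subquadratic systems. We therefore prove the estimates for (\ref{system}) and for these approximations at the same time.

Let $S=\Delta(\dt-\du\Delta)^{-1}$ be the Fourier multiplier on $\R^{1+N}$ with symbol $-|\xi|^2/(i\tau+\du|\xi|^2)$. By maximal regularity it is bounded on $L^s$ for $1<s<\infty$, and its norm on $L^2$ is $1/\du$. Using the Riesz--Thorin theorem as in \cite{CDF}, we fix $q$, and then $p$, such that
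\begin{equation}\label{defq}
\tfrac32<q<p<2,\qquad(\du-\dl)\,\|S\|_{L^q\to L^q}<1.
\end{equation}
For $1\leq n\leq\infty$, let
$$\Phi(s)=s^p\min(s,n)^{\nu-p},\qquad Q^n(a)=\min(1,n/\rho)^{\nu-p}\,Q(a).$$
Thus $Q^\infty=Q$ and $|Q^n|\leq\Lambda(1+\Phi(\rho))$. The dissipation $\mathfrak D^n$ of $Q^n$ is nonnegative, and verifies (N1) with $\Phi(\rho)$ in place of $\rho^\nu$. We have $\Phi(1)=1$ and
\begin{equation}\label{Phi}
t^p\Phi(s)\leq\Phi(ts)\leq t^\nu\Phi(s)\quad(t\geq1),\qquad\Phi(s+s')\leq2^\nu\big(\Phi(s)+\Phi(s')\big).
\end{equation}

In this section, $a$ is a bounded classical solution on $[0,T]$ of the system with reaction term $Q^n$, and $\inf a_i^0>0$ for all $i$. Since $Q^n_i\geq-Ca_i$ on bounded sets, the $a_i$ stay bounded away from zero. The constants in the estimates below depend on the system and on upper bounds for $T$ and $\|a^0\|_{L^\infty}$. They depend neither on $n$ nor on $\inf a_i^0$.

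We endow $X=(-\infty,T]\times\R^N$ with the distance $\max(|t-s|^{1/2},|x-y|)$. The balls $\B=\B(z,r)$ of $X$ have measure comparable to $r^{N+2}$, and $k\B$ stands for $\B(z,kr)$. Functions defined for $t>0$ are extended by zero to $t\leq0$. We write
$$\av{f}_{s,\B}=\Big(\frac1{|\B|}\int_\B|f|^s\Big)^{1/s}.$$
The critical amplitude $\mu_r\geq1$ at the scale $r$ is defined by $\Phi(\mu_r)/\mu_r=\max(1,r^{-2})$. We set
$$\omega(r)=\Phi(\mu_r),\qquad\Nn(f)=\sup_{z\in X,\ r>0}\frac{\av{\Phi(|f|)}_{1,\B(z,r)}}{\omega(r)}.$$
The functions $\mu_r$ and $\omega(r)\geq1$ are nonincreasing, and
\begin{equation}\label{omega}
\omega(R)\leq(r/R)^2\,\omega(r)\qquad\hbox{for }r\leq R\leq1.
\end{equation}
If $1\leq r^{-\beta}\leq n$, then $\mu_r=r^{-\beta}$ and $\omega(r)=r^{-\beta-2}$. Our goal is a bound on $\Nn(\rho)$. The main step of this section handles the distance to $\Gamma$.

\begin{prop}\label{P_entropy}
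Let $e=\dist(a,\Gamma)$. For each $\eps>0$, we have $\Nn(e)\leq\eps\,\Nn(\rho)+C_\eps$.
\end{prop}

\begproof
For $m\geq1$, let
$$h_i^m=a_i\ln\frac{a_i}{ma_i^*}-a_i+ma_i^*\geq0,\qquad h^m=\sum_ih_i^m,\qquad\mathcal I=\sum_iD_i\frac{|\nabla a_i|^2}{a_i}.$$
If $m=1$, or if $\sum_iQ_i\equiv0$, then
\begin{equation}\label{identity}
\dt h^m-\Delta\sum_iD_ih_i^m+\mathcal I+\mathfrak D^n(a)=0.
\end{equation}
Let $\B=\B(z,r)$. We multiply (\ref{identity}) by a cut-off function equal to $1$ on $\B$ and to $0$ on $X\setminus2\B$, and we integrate over $(0,T)\times\R^N$. The term at time $T$ has a good sign, so
\begin{equation}\label{local}
\av{\mathcal I+\mathfrak D^n(a)}_{1,\B}\leq\frac C{r^2}\Big(\av{h^m}_{1,2\B}+\|h^m|_{t=0}\|_{L^\infty}\Big).
\end{equation}
Let $\mu=\mu_r$. We have
$$h^\mu\leq C\mu\big(1+(\rho/\mu)^{3/2}\big),\qquad h^1\leq h^\mu+\rho\ln\mu\leq C\mu\ln(3\mu)\big(1+(\rho/\mu)^{3/2}\big).$$
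Fix $0<\eta<1$, and let $E$ be the set where $e\geq\eta\rho$ and $\rho\geq\max(R_\eta,3\mu)$. If $\sum_iQ_i\equiv0$, we use (\ref{local}) with $m=\mu$. Otherwise we use $m=1$, and the factor $\ln\rho\geq\ln(3\mu)$ in (N1) cancels the logarithm above. As $\mu r^{-2}\leq\omega(r)$, we find in both cases
$$\av{\Phi(\rho)\un_E}_{1,\B}\leq C_\eta\,\omega(r)\Big(1+\av{(\rho/\mu)^{3/2}}_{1,2\B}\Big).$$
For any $L\geq1$, (\ref{Phi}) gives $(\rho/\mu)^{3/2}\leq L^{3/2}+L^{3/2-p}\,\Phi(\rho)/\omega(r)$. Since $e\leq\rho$, we also have
$$\Phi(e)\leq\eta^p\Phi(\rho)+\Phi(R_\eta)+\Phi(3\mu)+\Phi(\rho)\un_E.$$
Using $\omega(2r)\leq\omega(r)$, we obtain
$$\Nn(e)\leq\big(\eta^p+C_\eta L^{3/2-p}\big)\Nn(\rho)+C_\eta L^{3/2}.$$
We choose $\eta$ small, and then $L$ large.
\finproof

We will also need a known bound, which has the scaling of the weak norm of \cite{CV}. We follow \cite{BDD2}.

\begin{lemm}\label{L_mass}
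For every ball, $\av{\rho}_{1,\B(z,r)}\leq Cr^{-2}$.
\end{lemm}

\begproof
Let $W=\int_0^t\sum_iD_ih_i^1\,ds$. Integrating (\ref{identity}) in time gives $h^1\leq h^1|_{t=0}+\Delta W$. Hence $\dt W\leq\du h^1\leq\du\Delta W+C$. As $W$ is bounded and vanishes initially, the maximum principle gives $W\leq C$. Since $\rho\leq C(1+h^1)$, we get $\int_0^T\rho(t,x)\,dt\leq C$ for every $x$.
\finproof

\section{One-sided regularization principle}\label{sec:CZ}

For the equation $\dt w=\Delta(bw+g)$ with a measurable coefficient $b$, the duality method controls $w$ only in spaces close to $L^2$. We show here that if $b$ is constant where $w>0$, then $w_+$ is as integrable as $g$, however rough $b$ is elsewhere.

\begin{prop}\label{P_CZ}
Let $d\in[\dl,\du]$, and let $w,F\in L^\infty(X)$ verify $\dt w=\Delta F$ in the sense of distributions for $t<T$. Set
$$g=\dist(F,I_d(w)),\qquad m_0=\sup_{z\in X,\ r\geq1}\av{w_+}_{1,\B(z,r)}.$$
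Then
$$\Nn(w_+)\leq C\big(\Nn(g)+\Phi(m_0)\big),$$
where $C$ depends only on $N$, $\dl$, $\du$, $q$, $p$ and $\nu$.
\end{prop}

We use the following form of Kato's inequality, proved in the appendix.

\begin{lemm}\label{L_Kato}
Let $\Omega\subset\R^{1+N}$ be open, let $A:\Omega\to[\dl,\du]$ be measurable, and let $v\in L^q_{\rm loc}(\Omega)$ verify $\dt v=\Delta(Av)$. Then $\dt v_+\leq\Delta(Av_+)$ in the sense of distributions in $\Omega$.
\end{lemm}

The next lemma says that $w_+$ is locally bounded, up to an error of the size of $g$.

\begin{lemm}\label{L_comp}
There is $C_0\geq1$ such that, for every ball $\B$ and every $\lambda\geq\av{w_+}_{1,2\B}$,
\begin{equation}\label{comp}
\av{(w_+-C_0\lambda)_+}_{q,\B}\leq C_0\av{g}_{q,2\B}.
\end{equation}
\end{lemm}

\begproof
Projecting $F$ onto $I_d(w)$, we write
$$F=\phi(w)+G,\qquad\phi(s)=ds_+-b(t,x)s_-,\qquad|G|=g,$$
where $b$ is measurable with values in $[\dl,\du]$. For $t>T$ we put $w=G=0$ and $b=\du$. At each point, the map $s\mapsto\phi(w+s)-\phi(w)-\du s$ vanishes at $0$ and has Lipschitz constant at most $\du-\dl$. By (\ref{defq}) and the contraction principle, the equation
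$$y=S\big[\phi(w+y)-\phi(w)-\du y-G\un_{2\B}\big]$$
has a solution $y\in L^q(\R^{1+N})$, and $\|y\|_{L^q}\leq C\|g\|_{L^q(2\B)}$. It verifies
$$\dt y=\Delta\big[\phi(w+y)-\phi(w)-G\un_{2\B}\big].$$
Therefore $v=w+y$ solves $\dt v=\Delta\phi(v)$ in the interior of $2\B$. Now $\phi(v)=Av$, with $A=d$ where $v>0$ and $A=b$ elsewhere. Lemma \ref{L_Kato} gives $\dt v_+\leq d\Delta v_+$. By the mean value inequality for subsolutions of the heat equation, $v_+\leq C\av{v_+}_{1,2\B}$ on $\B$. Hence, on $\B$,
$$w_+\leq C\av{w_+}_{1,2\B}+C\av{y}_{q,2\B}+|y|,$$
which implies (\ref{comp}).
\finproof

\noindent{\bf Proof of Proposition \ref{P_CZ}.}
Let $f=w_+$. We first note that, for any function $u$,
\begin{equation}\label{jensen}
\Phi\big(\av{u}_{q,\B}\big)\leq2^\nu\av{\Phi(|u|)}_{1,\B}.
\end{equation}
Indeed, (\ref{Phi}) gives $(|u|/t)^q\leq1+\Phi(|u|)/\Phi(t)$, and it suffices to average with $t$ defined by $\Phi(t)=\av{\Phi(|u|)}_{1,\B}$.

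\vskip0.1cm
\noindent{\it Step 1}: We bound the quantity
$$\Nn_0=\sup_{z,r}\ \Phi\big(\av{f}_{q,\B(z,r)}\big)/\omega(r),$$
which is finite since $f$ is bounded. Let $0<\theta<1$ and $R=r/\theta$. Applying (\ref{comp}) on $\B(z,R)$, we find
$$\Phi\big(\av{f}_{q,\B(z,r)}\big)\leq C\,\Phi\big(\av{f}_{1,\B(z,2R)}\big)+C_\theta\,\Phi\big(\av{g}_{q,\B(z,2R)}\big).$$
By (\ref{jensen}), the last term is at most $C_\theta\Nn(g)\omega(r)$. If $2R\leq1$, the first term on the right is at most $C\theta^2\Nn_0\,\omega(r)$, by (\ref{omega}). If $2R>1$, it is at most $C\Phi(m_0)\omega(r)$. Taking $\theta$ small, we get
\begin{equation}\label{step1}
\Nn_0\leq C\big(\Nn(g)+\Phi(m_0)\big).
\end{equation}

\vskip0.1cm
\noindent{\it Step 2}: We raise the integrability by the comparison method of Caffarelli and Peral \cite{CP}, in the exit time form of \cite{AM}. Fix $\B_0=\B(z_0,r)$ and $0<\delta<1$. Let
$$U=(f^q+\delta^{-q}g^q)^{1/q},\qquad\lambda_0=\sup_{z\in X,\ s\geq r}\av{U}_{q,\B(z,s)}.$$
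By (\ref{jensen}), $\Phi(\lambda_0)\leq C\omega(r)\big(\Nn_0+\delta^{-\nu}\Nn(g)\big)$.

Let $\lambda>\lambda_0$. For almost every $z\in\B_0$ with $f(z)>\lambda$, Lebesgue's theorem provides a largest $s\in(0,r)$ such that $\av{U}_{q,\B(z,s)}=\lambda$. The averages on larger concentric balls are less than $\lambda$. By Vitali's lemma, we select among these balls a disjoint family $\B_j\subset2\B_0$ such that the $5\B_j$ cover almost all of $\B_0\cap\{f>\lambda\}$. We have $\av{f}_{1,10\B_j}\leq\lambda$ and $\av{g}_{q,10\B_j}\leq\delta\lambda$. So (\ref{comp}) gives
$$\int_{5\B_j}(f-C_0\lambda)_+^q\leq C\delta^q\lambda^q|\B_j|.$$
Since $\lambda^q|\B_j|=\int_{\B_j}U^q$, we also have $\lambda^q|\B_j|\leq2\int_{\B_j\cap\{U>\lambda/2\}}U^q$. Summing over $j$,
$$\int_{\B_0}(f-C_0\lambda)_+^q\leq C\delta^q\int_{2\B_0\cap\{U>\lambda/2\}}U^q.$$

We multiply by $\Phi(\lambda)\lambda^{-q-1}$ and integrate over $\lambda>\lambda_0$. On the right, (\ref{Phi}) gives
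$$\int_0^s\Phi(\lambda)\lambda^{-q-1}\,d\lambda\leq\frac{\Phi(s)}{(p-q)s^q}.$$
On the left, at points where $f>4C_0\lambda_0$, the range $f/(4C_0)<\lambda<f/(2C_0)$ contributes at least $c\,\Phi(f)$. Therefore
$$\av{\Phi(f)}_{1,\B_0}\leq C\Phi(\lambda_0)+C\delta^q\av{\Phi(U)}_{1,2\B_0}.$$
Dividing by $\omega(r)$ and taking the supremum over $\B_0$,
$$\Nn(f)\leq C\Nn_0+C\delta^{-\nu}\Nn(g)+C\delta^q\Nn(f),$$
with $C$ independent of $\delta$. As $\Nn(f)$ is finite, we conclude by taking $\delta$ small and using (\ref{step1}).
\finproof

\section{Estimate at the critical scaling}\label{sec:scaling}

We now apply Proposition \ref{P_CZ} to the conservation laws, one after the other.

\begin{prop}\label{P_main}
For a solution $a$ as in Section \ref{sec:entropy}, we have $\Nn(\rho)\leq C$, uniformly in $1\leq n\leq\infty$.
\end{prop}

\begproof
Let $H_k$ be the bounded solution of $\dt H_k=\Delta H_k$ with initial value $\ell_k\cdot a^0$. Set
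$$w_k=\ell_k\cdot a-H_k,\qquad F_k=\ell_k\cdot Da-H_k\qquad(t>0).$$
Since $\ell_k\cdot Q^n=0$ and $w_k$ vanishes initially, the extensions by zero verify $\dt w_k=\Delta F_k$ for all $t<T$.

Both sides of the inequalities in (N2) are Lipschitz functions of $a$. These inequalities therefore hold on all of $\R^P_+$ if we add $Ce$ to their right hand sides. As $|H_k|\leq C$, it follows that
$$\dist\big(F_k,I_{d_k}(w_k)\big)\leq C\Big(1+e+\sum_{j<k}u_j\Big),\qquad u_k\leq(w_k)_++C.$$
By Lemma \ref{L_mass}, the number $m_0$ associated with $w_k$ is at most $C$. Proposition \ref{P_CZ} yields
$$\Nn(u_k)\leq C\Big(1+\Nn(e)+\sum_{j<k}\Nn(u_j)\Big).$$
By induction, $\Nn(u_k)\leq C(1+\Nn(e))$ for all $k$. Since $\rho\leq C(e+\sum_ku_k)$, Proposition \ref{P_entropy} gives
$$\Nn(\rho)\leq C(1+\Nn(e))\leq C\eps\,\Nn(\rho)+C_\eps.$$
The left hand side is finite, and we take $\eps$ small.
\finproof

\noindent{\bf Proof of (i) in Theorem \ref{Theo_structure}.}
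Let $T<T_0$. For small $\kappa>0$, the solution of (\ref{system}) with data $a_i^0+\kappa$ exists on $[0,T]$, and it converges uniformly to $a$ as $\kappa\to0$. So Proposition \ref{P_main}, with $n=\infty$, holds for $a$. Since $\nu\beta=\beta+2$, it reads
\begin{equation}\label{morrey}
\av{\rho}_{\nu,\B(z,r)}\leq Cr^{-\beta},\qquad0<r\leq1.
\end{equation}
The constant depends only on an upper bound for $T$. This is the estimate of the second term in (\ref{critical}). For the first term, we test the equation of $a_i$ against a cut-off function adapted to $\B=\B((t,x),r)$:
$$\int_{B(x,r)}a_i(t,y)\,dy\leq Cr^N+C\int_{2\B}\big(r^{-2}\rho+|Q(a)|\big)\leq Cr^{N-\beta}.$$
\finproof

\section{Global solutions}\label{sec:global}

Let $\mathcal G_if$ denote the solution of $(\dt-D_i\Delta)u=f$ with zero initial value. For $0<t\leq T$, the heat kernel is at most $Cr^{-N}$ at parabolic distance $r\leq1$ from the origin, and at most $C\exp(-|x|)$ at larger distances. Hence, for bounded $f$,
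\begin{equation}\label{duhamel}
\|\mathcal G_if\|_{L^\infty}\leq C\sum_{r=1,\frac12,\frac14,\dots}r^2\,\sup_z\av{f}_{1,\B(z,r)}.
\end{equation}

\noindent{\bf Proof of (ii) in Theorem \ref{Theo_structure}.}
For an integer $n\geq1$, let $a^n$ be the classical solution with reaction term $Q^n$ and data $a_i^0+1/n$.

\vskip0.1cm
\noindent{\it Step 1}: The solution $a^n$ is global. Let $M$ be the supremum of $1+\rho^n$ up to a time $T$ at which it exists. Then $|Q^n(a^n)|\leq C_n(1+M^{p-1}\rho^n)$. By Lemma \ref{L_mass}, the averages of $\rho^n$ at the scale $r$ are at most $\min(M,Cr^{-2})$. So (\ref{duhamel}) gives
$$M\leq C_n+C_nM^{p-1}\ln(2+M).$$
As $p<2$, $M$ stays bounded on bounded time intervals.

\vskip0.1cm
\noindent{\it Step 2}: Compactness. By Proposition \ref{P_main}, the functions $\Phi(\rho^n)$, $(\rho^n)^p$ and $Q^n(a^n)$ are bounded in $L^1_{\rm loc}([0,\infty)\times\R^N)$. By (\ref{local}) with $m=r=1$, so is $|\nabla a^n|^2/\rho^n$, and hence $\nabla a^n$. The Aubin--Lions lemma provides a subsequence which converges in $L^1_{\rm loc}$ and almost everywhere to some $a\geq0$. By Fatou's lemma, $a$ verifies (\ref{morrey}). In particular $Q(a)\in L^1_{\rm loc}$. By continuous dependence on the data, $a$ is the classical solution on $[0,T_0)$.

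\vskip0.1cm
\noindent{\it Step 3}: Passage to the limit. To rule out a concentration of $Q^n(a^n)$, we use a truncation in the manner of \cite{Fi}. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Fix $i$. For $L>3+P+\|\rho(0)\|_{L^\infty}$, let
$$\Theta_L(a)=a_i\,\chi(\ln\rho/\ln L).$$
This function equals $a_i$ for $\rho\leq L$ and vanishes for $\rho\geq L^2$. Moreover $|\nabla\Theta_L|\leq C$ and $|\nabla^2\Theta_L|\leq C/(\rho\ln L)$. Along $a^n$,
$$\dt\Theta_L=\mathrm{div}\sum_jD_j\,\partial_j\Theta_L\,\nabla a_j^n-\sum_{j,k}D_j\,\partial^2_{jk}\Theta_L\,\nabla a_j^n\cdot\nabla a_k^n+\nabla\Theta_L\cdot Q^n.$$
We test this against $\psi$. By Step 2, the quadratic term contributes at most $C/\ln L$. Replacing $\Theta_L$ by $a_i^n$, and the flux by $D_i\nabla a_i^n$, costs at most
$$C\iint_{\mathrm{supp}\,\psi\,\cap\{\rho^n>L\}}\big(\rho^n+|\nabla a^n|\big)\leq CL^{(1-p)/2},$$
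by the Cauchy--Schwarz inequality and Step 2. For fixed $L$, the functions $\nabla\Theta_L(a^n)\cdot Q^n(a^n)$ are uniformly bounded and converge almost everywhere. Letting $n\to\infty$, we find
$$\Big|\iint\big[a_i(\dt\psi+D_i\Delta\psi)+\nabla\Theta_L(a)\cdot Q(a)\,\psi\big]+\int a_i^0\,\psi(0,\cdot)\Big|\leq\frac C{\ln L}.$$
Since $Q(a)$ is locally integrable, dominated convergence as $L\to\infty$ gives (\ref{weak}). The first term of (\ref{critical}) is then estimated as in Section \ref{sec:scaling}, for almost every $t$.
\finproof

\noindent{\bf Proof of the first statement of Theorem \ref{Theo_smooth}.}
We may assume $\nu-1<\sigma<\nu$. Let $\theta=\sigma-\nu+1\in(0,1)$. Suppose that $T_0<\infty$, take $T<T_0$, and let $M$ be the supremum of $1+\rho$ up to time $T$. The constants below depend on $T_0$ but not on $T$. As $\beta\sigma>2$, (\ref{morrey}) and (\ref{duhamel}) give
\begin{equation}\label{source}
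\|\mathcal G_i(1+\rho^\sigma)\|_{L^\infty}\leq C\sum_rr^2\min(M,r^{-\beta})^\sigma\leq CM^{\sigma-2/\beta}=CM^\theta.
\end{equation}
The function $z_i=\sum_{j\leq i}A_{ij}a_j$ verifies
$$(\dt-D_i\Delta)z_i=\sum_{j\leq i}A_{ij}Q_j(a)+\Delta\sum_{j<i}A_{ij}(D_j-D_i)a_j.$$
By Duhamel's formula, (\ref{triang}) and (\ref{source}),
$$0\leq A_{ii}a_i\leq z_i\leq CM^\theta+C\sum_{j<i}|\Delta\mathcal G_ia_j|.$$
For $1<s<\infty$, the operator $\Delta\mathcal G_i$ is bounded for the norm $\sup_z\av{\cdot}_{s,\B(z,1)}$. This follows from maximal regularity in $L^s$ and the Gaussian decay of its kernel. By induction on $i$, we get $\av{\rho}_{s,\B(z,1)}\leq C_sM^\theta$ for all $z$.

Let $z=(t_0,x_0)$ and $r\leq1$. The function
$$\big(a_i-\|a^0\|_{L^\infty}-(t-t_0+r^2)\|Q(a)\|_{L^\infty}\big)_+$$
is a subsolution of the heat equation in $\B(z,r)$. The mean value inequality at $z$ then gives, after taking the supremum over $z$,
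$$M\leq C+C_s\,r^{-(N+2)/s}M^\theta+Cr^2M^\nu.$$
We take $r^2=M^{-\nu}$, and $s$ so large that $\theta+\nu(N+2)/(2s)<1$. Then $M$ is bounded independently of $T<T_0$, a contradiction.
\finproof

The computation (\ref{source}) also justifies a claim of the introduction. If (\ref{morrey}) held with some $\beta'\in(2/\nu,\beta)$, we would get $M\leq C+CM^{\nu-2/\beta'}$. The exponent is less than $1$, so $T_0$ would be infinite.

\section{Generic reaction terms}\label{sec:generic}

We finish the proofs by exhibiting one nondegenerate element of $\mathcal C_\nu$.

\begin{prop}\label{P_Q0}
In cases (A) and (B), for $\nu\geq\nu_0$, the cone $\mathcal C_\nu$ contains a nondegenerate $Q^0$ whose vectors $\ell_k$ are orthogonal to every $Q\in\mathcal C_\nu$. In case (B), $Q^0$ is a reversible mass action term, (N1) holds with the logarithm, and (\ref{triang}) holds with $\sigma=\nu-1$ after reordering the species.
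\end{prop}

\begproof
{\it Case (A)}: Let $\pi=a^*/\sum_ia_i^*$ and $Q^0(a)=\rho^{\nu-1}(\rho\pi-a)$. Hypotheses (\ref{H_pos}) and (\ref{H_mass}) are clear. Since $(x-y)\ln(x/y)\geq(x-y)^2/\max(x,y)$,
$$\mathfrak D^0(a)=\rho^{\nu-1}\sum_i(a_i-\rho\pi_i)\ln\frac{a_i}{\rho\pi_i}\geq\rho^{\nu-2}|a-\rho\pi|^2.$$
This gives (N1) with $\Gamma=\R_+\pi$. Property (N2) holds with $J=1$, $\ell_1=(1,\dots,1)$ and $d_1=\sum_i\pi_iD_i$.

\vskip0.1cm
\noindent{\it Case (B)}: We number the species so that $v_1,\dots,v_J$ are the nonzero vertices of $K$, in counterclockwise order. Let $\Gamma$ be the set of $a\in\R^P_+$ supported in $\{j,j+1\}\cap\{1,\dots,J\}$ for some $j$.

We first check (N2). Let $\tilde v_k=v_{k+1}$ for $k<J$, let $\tilde v_J=(-1,1)$, and set
$$(\ell_k)_i=\det(v_i,\tilde v_k),\qquad d_k=D_k.$$
By (\ref{H_mass}), $\ell_k\cdot Q=0$ for $Q\in\mathcal C_\nu$. For $i\leq J$, the entry $(\ell_k)_i$ is positive if $i\leq k$, zero if $i=k+1$, and negative if $i>k+1$. Let $a\in\Gamma$ be supported in $\{j,j+1\}$.
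\begin{itemize}
\item If $j>k$, only nonpositive entries of $\ell_k$ occur. Then $\ell_k\cdot Da\in I_{d_k}(\ell_k\cdot a)$ and $a_k=0$.
\item If $j\leq k$, then $u_k=\ell_k\cdot a=\sum_{i\leq k}(\ell_k)_ia_i$. So $a_k\leq Cu_k$ and $|\ell_k\cdot Da-D_ku_k|\leq C\sum_{i<k}a_i$.
\end{itemize}
In all cases $a_k\leq Cu_k$, and (N2) follows.

We now list reactions which lower the number of molecules. Denote the species by $X_i$.
\begin{itemize}
\item Let $i>J$. By (B), $tv_i\in K$ for some $t>1$. So $v_i$ is a combination of one or two consecutive vertices, with nonnegative rational coefficients of sum less than $1$. Clearing denominators, we get a reaction which turns copies of $X_i$ into fewer molecules of vertex species.
\item Let $j+2\leq l\leq J$. Then $v_{j+1}=\alpha v_j+\alpha'v_l$ with $\alpha,\alpha'>0$ rational. Since $v_{j+1}$ is a vertex of $K$, we have $\alpha+\alpha'>1$. We get a reaction which turns copies of $X_j$ and $X_l$ into fewer molecules of $X_{j+1}$.
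\end{itemize}
Let $\nu_0\geq3$ bound the number of reactant molecules in these reactions. For $\nu\geq\nu_0$, we add copies of one of the reactants to both sides of each of them. This gives reactions $y\to y'$, with $y,y'\in\mathbb N^P$ and $\sum_iy_i=\nu>\sum_iy'_i$. With $b^y=\prod_i(a_i/a_i^*)^{y_i}$, we set
$$Q^0(a)=\sum_{y\to y'}(y'-y)(b^y-b^{y'}),\qquad\hbox{so that}\qquad\mathfrak D^0(a)=\sum_{y\to y'}(b^y-b^{y'})\ln\frac{b^y}{b^{y'}}.$$
Each term of $\mathfrak D^0$ is nonnegative, and $Q^0\in\mathcal C_\nu$.

Let $\hat a\notin\Gamma$ with $\sum_i\hat a_i=1$. Its support contains the reactants of one of our reactions. For $a/\rho$ near $\hat a$ and $\rho\geq1$, this reaction has $b^y\geq c\rho^\nu$ and $b^{y'}\leq C\rho^{\nu-1}$. So $\mathfrak D^0(a)\geq c'\rho^\nu\ln\rho$ for large $\rho$. The set of such $\hat a$ with $\dist(\hat a,\Gamma)\geq\eta$ is compact, and (N1) follows.

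Finally, reorder the species as $J+1,\dots,P,1,\dots,J$. In each reaction, the first nonzero entry of $y'-y$ is then at most $-1$, and all the entries are at most $\nu$. With $A_{ij}=(\nu+1)^{i-j}$, this gives $\sum_{j\leq i}A_{ij}(y'_j-y_j)\leq0$ for every $i$. Only the monomials $b^{y'}$ contribute positively to the sums in (\ref{triang}), and their degree is at most $\nu-1$.
\finproof

For the hydrogen--oxygen mixture of the introduction, the list consists of
\begin{gather*}
\mathrm{2H\to H_2,\qquad2O\to O_2,\qquad3OH\to H_2O+HO_2,}\\
\mathrm{2H_2+O_2\to2H_2O,\qquad3H_2+2HO_2\to4H_2O,\qquad2H_2O+3O_2\to4HO_2,}
\end{gather*}
and one can take $\nu_0=5$.

\vskip0.2cm
\noindent{\bf Proof of Theorem \ref{Theo_generic}, and end of the proof of Theorem \ref{Theo_smooth}.}
If $Q$ lies in the relative interior of $\mathcal C_\nu$, then $Q-\eps Q^0\in\mathcal C_\nu$ for some $\eps>0$. The dissipation is linear in $Q$, so $\mathfrak D\geq\eps\mathfrak D^0$. Hence $Q$ is nondegenerate, and Theorem \ref{Theo_structure} applies.

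In case (B), let $Q\in\mathcal C_{\nu-1}$ and $\eps>0$. The dissipation of $Q+\eps Q^0$ is at least $\eps\mathfrak D^0$, so this reaction term is nondegenerate. It verifies (\ref{triang}) with $\sigma=\nu-1$.
\finproof

\appendix
\section{Proof of Lemma \ref{L_Kato}}

Extend $A$ by $\du$ outside $\Omega$. Let $\Omega'\subset\subset\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near the closure of $\Omega'$. Set
$$V=\zeta v,\qquad h=V-S[(A-\du)V]\in L^q(\R^{1+N}).$$
The distribution $(\dt-\du\Delta)h=\dt V-\Delta(AV)$ vanishes near the closure of $\Omega'$. Let $h_m$ and $A_m$ be mollifications of $h$ and $A$. By (\ref{defq}), the equation
$$V_m=h_m+S[(A_m-\du)V_m]$$
has a unique solution in $L^q$, and
$$\|V_m-V\|_{L^q}\leq C\big(\|h_m-h\|_{L^q}+\|(A_m-A)V\|_{L^q}\big)\longrightarrow0.$$
Since $S$ commutes with translations, difference quotients show that all the derivatives of $V_m$ belong to $L^q$. So $V_m$ is smooth, and $\dt V_m=\Delta(A_mV_m)$ in $\Omega'$ for large $m$. The functions $V_m$ and $A_mV_m$ have the same sign. The classical Kato inequality therefore gives, in $\Omega'$,
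$$\Delta\big(A_m(V_m)_+\big)\geq\un_{\{V_m>0\}}\Delta(A_mV_m)=\dt(V_m)_+.$$
We conclude by letting $m\to\infty$.
\finproof

\end{document}
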